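\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sV}{\mathcal V}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\fie}{\varphi}
\newcommand{\wGa}{\widetilde\Gamma}
\newcommand{\wX}{\widetilde X}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

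\title{On spin network bases\\ of non-Abelian theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Tyurin's paper \cite{T1} identifies the $\SU(2)$ theta
functions of level $k\gg0$ on a Riemann surface with the span of the
admissible weights of a special 3-valent graph, canonically up to finite
ambiguity. We give a short proof for every level and every graph, in which
the ambiguity is one sign for each weight. A spin network of level $k$
unfolds into disjoint cycles on $k$-sheeted covers of the graph. This makes
it a combination of determinants, and determinants extend from the pinched
surface to the nearby smooth ones. A matrix factorization on the unit circle
then carries the basis back to the given surface. The proof uses no
microlocal analysis, no affine Lie algebras and no Hitchin connection.
\end{abstract}

\section{Theta functions and determinants}

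Let $\Si$ be a compact Riemann surface of genus $g\ge2$, let $M_\Si$ be the
moduli space of semistable $\SL_2$-bundles on it, and let $L$ be the
determinant line bundle. Fix a level $k\ge1$ and a decomposition of $\Si$
into trinions (pairs of pants), with dual graph $\Ga$. These data give two
spaces, which in the notation of \cite{T1} are
\begin{equation}\label{spaces}
\sH_I^{k+2}=H^0(M_\Si,L^k)\qquad\text{and}\qquad
\sH^k_\Ga=\bigoplus_{w\in W^k_g(\Ga)}\C\cdot w .
\end{equation}
Here $W^k_g(\Ga)$ is the set of admissible weights, recalled in Section~3.
By Jeffrey and Weitsman \cite{JW}, it labels the Bohr--Sommerfeld fibres of
the real polarization defined by the decomposition. Theorem~4.1 of \cite{T1}
asserts that for $k\gg0$ and a particular graph $\Ga_0$ there is a canonical
identification of the two spaces, up to finite ambiguity. We prove this in
Section~4 without the two restrictions. \emph{Canonical} means that the
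isomorphism is determined by $\Si$ and the isotopy class of the
decomposition. We characterize it by three properties that the classical
theta functions with characteristics also have.

Three routes to such an isomorphism have been taken before. Tyurin uses the
Legendrian distributions of Borthwick, Paul and Uribe \cite{BPU} and their
asymptotics. A second route identifies theta functions with conformal blocks
through the affine Grassmannian \cite{BL,Fa}, and then applies the
factorization, sewing and flat connection of Tsuchiya, Ueno and Yamada
\cite{TUY}. Andersen \cite{An} stretches the necks of $\Si$ and studies the
limit of parallel transport for the Hitchin connection. We use the same
degeneration as the last two, but write down the required sections directly.
We begin with the standard facts that we need.

Let $p\colon X\to S$ be a flat projective family of nodal curves, algebraic
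or holomorphic. A coherent sheaf $\sF$ on $X$, flat over $S$, defines the
line bundle $\delta(\sF)=(\det Rp_*\sF)^{-1}$ on $S$ (see \cite{KM}). It
commutes with base change and is multiplicative in short exact sequences. If
$Rp_*\sF$ is represented by a map of vector bundles $d\colon K^0\to K^1$,
then $\delta(\sF)=\Hom(\det K^0,\det K^1)$. When $\sF$ has Euler
characteristic $0$ on the fibres, $\det d$ is a \emph{canonical section} of
$\delta(\sF)$, independent of the choice of $d$. For an $\SL_2$-bundle $E$ on
$X$ we put
\[
\la(E)=\delta(E)\otimes\delta(\Oh_X^2)^{-1}.
\]

For a holomorphic family of smooth curves of genus $g$ over a manifold $B$,
the following holds (see \cite{DN}, \cite[\S8]{BL} and \cite[\S5]{B2}, and
\cite[\S\S1,\,5]{Si} for relative and analytic moduli spaces).
\begin{enumerate}
\item[(A)] The moduli spaces form a flat projective family over $B$ carrying
the line bundle $L$. Its pullback to the base of any family $E$ of semistable
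$\SL_2$-bundles is $\la(E)$. To give a section of $L^k$ is to give a section
of $\la(E)^k$ for every such $E$, compatibly with isomorphisms and base
change.
\item[(B)] The higher cohomology of $L^k$ on each moduli space vanishes.
Hence $N=\dim H^0(M_\Si,L^k)$ depends only on $g$ and $k$, and these spaces
form a holomorphic vector bundle $\sV$ of rank $N$ over $B$.
\end{enumerate}

By the theorem of Narasimhan and Seshadri, $M_\Si$ is homeomorphic to the
space $R_g$ of classes of representations $\pi_1(\Si)\to\SU(2)$. With its
Quillen metric, $L$ becomes the Chern--Simons line bundle \cite{RSW}. The
symplectic volume $\mu$ gives the usual Hermitian product
\begin{equation}\label{product}
\langle s,s'\rangle=\int_{R_g}(s,s')\,d\mu .
\end{equation}

This is a smooth metric on $\sV$. Indeed, locally on $B$ we may fix $\pi_1$,
and hence $R_g$ and the finite measure $\mu$. Let $Y$ be a resolution of
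$\Hom(\pi_1,\SL_2(\C))$, and $Y_u\subset Y$ the compact set lying over the
unitary representations. The flat bundles form a holomorphic family over
$Y\times B$, semistable near $Y_u\times B$. A partition of unity gives this
family a smooth Hermitian metric that is the flat one over $Y_u\times B$.
The associated Quillen metric is smooth \cite{BGS}. Thus for holomorphic
sections $s,s'$ of $\sV$, all derivatives of the integrand along $B$ are
continuous on $Y_u\times B$, and we may differentiate under the integral
sign.

\section{Pinching the surface}

An oriented edge $e$ of $\Ga$ runs from a vertex $e_-$ to a vertex $e_+$, and
$\bar e$ denotes its reverse. We also regard $e$ as a half-edge at $e_-$.
Loops and multiple edges are allowed.

Represent the circles of the decomposition by hyperbolic geodesics. The
covering of $\Si$ corresponding to one of them is a round annulus, in which
the geodesic is the unit circle. This gives coordinates $z_e$ and
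$z_{\bar e}=1/z_e$ near the geodesic, unique up to rotation, with $|z_e|>1$
on the side of the half-edge $e$. Choose $r>1$ so that the collars
$r^{-2}\le|z_e|\le r^2$ are embedded and disjoint.

Cut $\Si$ along the geodesics and attach the discs $|z_e|\le1$. The trinion
of a vertex $v$ becomes a Riemann sphere $P_v$ with three points
$p_e=\{z_e=0\}$. Let $U_v\subset P_v$ be the complement of the three discs
$|z_e|\le r$, and put $\De=\{|q|<r^2\}$. Glue the \emph{bodies}
$U_v\times\De$ to the \emph{necks}
\begin{equation}\label{neck}
\bigl\{(z_e,z_{\bar e}) : |z_e|,\ |z_{\bar e}|,\ |z_ez_{\bar e}|<r^2\bigr\},
\qquad q=z_ez_{\bar e},
\end{equation}
along the regions $r<|z_e|<r^2$, using the coordinates $(z_e,q)$. The result
is the usual plumbing family $X\to\De$. Its fibres $X_q$ are smooth for
$q\ne0$, with $X_1=\Si$. The fibre $X_0$ is the union of the spheres $P_v$,
with $p_e$ identified with $p_{\bar e}$.

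Rotating $z_e$ rotates $z_{\bar e}$ in the opposite direction and leaves $q$
unchanged, while decreasing $r$ only shrinks $\De$. Thus \emph{the family over
the closed unit disc, with the identification $X_1=\Si$, involves no
choices}. From now on $\sV$ is the bundle (B) over $\De\setminus0$.

For use in proofs, choose points $o_v\in U_v$, and on each $P_v$ an affine
coordinate $y$ with its pole at $o_v$. The divisor
$D=\sum_v\{o_v\}\times\De$ is ample on every fibre.

A \emph{connection} on $\Ga$ is a collection $a=(a_e)$ of matrices in
$\SL_2(\C)$ with $a_{\bar e}=a_e^{-1}$. Connections form a variety
$A\cong\SL_2(\C)^{3g-3}$, containing the unitary ones
$A_u\cong\SU(2)^{3g-3}$. A connection defines a flat bundle $E_a$ on $X$,
trivialized on each body, whose sections satisfy $f_{e_-}=a_ef_{e_+}$ across
the necks. For $a\in A_u$ and $q\neq0$ this bundle is unitary, hence
semistable, on $X_q$. These unitary bundles fill out the Bohr--Sommerfeld
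fibre of weight $0$, the only fibre that we use.

The family $E_a$ gives a holomorphic line bundle $\la$ on $A\times\De$. Over
$q=0$ the family is algebraic, and by the normalization sequence
$R\Ga(X_0,E_a)$ is represented by a map between trivial bundles on $A$. So
$\la$ is algebraically trivial there. Moreover,
\begin{equation}\label{units}
\text{an invertible polynomial on a product of copies of $\SL_2(\C)$ is
constant.}
\end{equation}
Since the fibre of $\la$ at the trivial connection is $\C$, we get a
\emph{canonical trivialization} of $\la$ over $A\times\{0\}$.

\begin{dfn}
A holomorphic section $s$ of $\sV$ over a punctured neighbourhood of $0$ is
\emph{regular} if the section $s(q)(E_a)$ of $\la^k$, defined for $a\in A_u$
and small $q\ne0$, extends continuously to $A_u\times\{0\}$. The resulting
function $s(0)$ on $A_u$ is its \emph{limit}.
\end{dfn}

The familiar theta functions attached to an auxiliary bundle (see \cite{DN})
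are regular.

\begin{prop}\label{det}
Let $F$ be a holomorphic vector bundle of rank $k$ on $X$. Suppose that
$R\Ga(X_0,E_a\otimes F)$ is represented, algebraically over $A$, by a square
matrix $d(a)$. Then $\det d(a)$ is the limit of a regular section.
\end{prop}

\begin{proof}
We shrink $\De$ as needed. For large $m$, the bundle $F(mD)|_{X_0}$ has no
$H^1$, and has $k$ sections that form a basis at every node. These extend to
$X$ and give the first of the exact sequences
\[
0\to\Oh(-mD)^{\oplus k}\to F\to T\to0,\qquad
0\to\Oh(-mD)^{\oplus k}\to\Oh^{\oplus k}\to T'\to0 .
\]
Every component of $X_0$ contains a node, so the maps on the left are
injective on $X_0$ and on the nearby fibres. Hence $T$ and $T'$ are flat over
$\De$, with support finite over $\De$.

Let $E$ be any family of $\SL_2$-bundles on fibres of $X$. Locally on its
base, $E$ has an $\SL_2$-trivialization near the support of $T$, which gives
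$\delta(E\otimes T)\cong\delta(T)^2$. This isomorphism does not depend on the
trivialization, because a $2\times2$ matrix of functions with determinant $1$
acts on $p_*T\oplus p_*T$ with determinant $1$. The same holds for $T'$.
Tensoring the two sequences with $E$, we get
\begin{equation}\label{iso}
\delta(E\otimes F)\cong\la(E)^k\otimes Q,\qquad
Q=\delta(\Oh^2)^k\otimes\delta(T)^2\otimes\delta(T')^{-2},
\end{equation}
functorially in $E$. The line bundle $Q$ comes from $\De$, and we trivialize
it.

Since $d(a)$ is square, $E\otimes F$ has Euler characteristic $0$. Its
canonical section is now a section of $\la(E)^k$ for every family $E$. By (A)
it defines a section $s$ of $\sV$ for $q\ne0$. Taking $E=E_a$ over
$A\times\De$ shows that $s$ is regular. Over $A\times\{0\}$ the isomorphism
(\ref{iso}) is algebraic, so by (\ref{units}) the limit $s(0)$ is a nonzero
constant times $\det d(a)$.
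\end{proof}

\paragraph{Example. The classical model}
On the elliptic curve $\C^*/q^{\Z}$, the even theta functions of order $2k$
have the basis
\[
\vartheta_j(q)=\sum_{m\equiv\pm j\bmod 2k}q^{(m^2-j^2)/4k}z^m,
\qquad 0\le j\le k .
\]
These functions are holomorphic in $q$ and form a basis whenever $0<|q|<1$.
At $q=0$ they become the Fourier modes $1$ and $z^j+z^{-j}$. Their Hermitian
products are constant on each circle $|q|=\mathrm{const}$. We will define the
non-Abelian basis by the same three properties, with spin networks in place
of Fourier modes.

\section{Spin networks and covers}

A \emph{colouring} $n$ of $\Ga$ assigns an integer $n_e=n_{\bar e}\ge0$ to each
edge, so that the three colours $n_1,n_2,n_3$ at each vertex $v$ have even
sum and satisfy the triangle inequalities. Put
\begin{equation}\label{W}
|n|_v=\tfrac12(n_1+n_2+n_3),\qquad
W=\{n : |n|_v\le k\text{ for all }v\}.
\end{equation}
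The admissible weights of \cite{T1} are exactly the functions $w=n/2k$ with
$n\in W$. Two further conditions are listed there: $n_e\le k$, and $n_e$ is
even if $e$ disconnects $\Ga$. The first follows from $n_e\le|n|_v$. The
second follows by adding the parity conditions on one side of $e$.

Fix a colouring $n$. At a vertex $v$, join the half-edges $i<j$ by
$m_{ij}=\frac12(n_i+n_j-n_l)$ \emph{arcs}, where $l$ is the third half-edge.
There are $|n|_v$ arcs in all, and $n_i$ of them end on the half-edge $i$.
Give this half-edge a copy of $\C^2$ with standard basis $\alpha_i,\beta_i$,
and form the nonzero invariant tensor
\begin{equation}\label{tau}
\tau_v=\prod_{i<j}(\alpha_i\beta_j-\beta_i\alpha_j)^{m_{ij}}
\in S^{n_1}\C^2\otimes S^{n_2}\C^2\otimes S^{n_3}\C^2 .
\end{equation}
Orient each edge $e$, and contract $\bigotimes_v\tau_v$ along it by the
pairing
\begin{equation}\label{pair}
(b_1\cdots b_{n_e},\ b'_1\cdots b'_{n_e})\longmapsto
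\sum_{\sigma}\prod_i\det(b_i,\,a_eb'_{\sigma(i)}),
\end{equation}
where $b_i,b'_i\in\C^2$ and $\sigma$ runs over all permutations. The result is
a nonzero matrix coefficient of the irreducible representation
$\bigotimes_eS^{n_e}\C^2$ of $\SL_2(\C)^{3g-3}$. Dividing by its norm in
$L^2(A_u)$ gives the \emph{spin network} $\fie_n(a)$.

The orderings and orientations affect only the sign of $\fie_n$. We fix these
signs. Different colourings belong to different irreducible representations,
so the $\fie_n$ are linearly independent on $A_u$.

For a closed path $\gamma=e_1\cdots e_m$ in $\Ga$, put
$a_\gamma=a_{e_1}\cdots a_{e_m}$. On a cover of $\Ga$ we use the same notation
for the pulled back connection. Covers need not be connected.

\begin{prop}\label{cover}
If $n\in W$, then $\fie_n$ is a linear combination of functions
$\prod_{\gamma\in Z}\tr a_\gamma$, where $Z$ is a collection of vertex-disjoint
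simple cycles in a $k$-sheeted cover $\wGa\to\Ga$.
\end{prop}

\begin{proof}
Expand the sums (\ref{pair}). In each term, the ends of the arcs are matched
by $n_e$ \emph{strands} along each edge $e$, and the arcs and strands join up
into closed curves $\gamma$. With
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, an arc
contributes the matrix $\pm J$, and a strand traversed along $e$ contributes
$\pm Ja_e$. So the term is a constant times $\prod_\gamma\tr a_\gamma$.

Over each vertex $v$, take the set of its $|n|_v\le k$ arcs and add further
points to make $k$ in all. An arc has at most one end on any half-edge. Hence
the strands along $e$ define a bijection from a subset of the points over
$e_-$ to a subset of the points over $e_+$. Extend it to a bijection of the
two $k$-element sets. These bijections define a $k$-sheeted cover $\wGa$. The
arcs are distinct vertices of $\wGa$ and the strands are distinct edges, so
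the curves $\gamma$ are disjoint simple cycles in it.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
For every $n\in W$, the spin network $\fie_n$ is the limit of a regular
section.
\end{prop}

\begin{proof}
Limits form a vector space, so it is enough to treat one product
$\prod_{\gamma\in Z}\tr a_\gamma$ from Proposition~\ref{cover}. Gluing copies
of the bodies and necks according to $\wGa$ gives an unramified cover
$\nu\colon\wX\to X$ of degree $k$. In this proof, vertices and edges are those
of $\wGa$.

Orient every edge so that the cycles of $Z$ are directed. Let $O$ be the set
of these oriented edges, and $d_v$ the number of them leaving $v$. For
$x\in(\C^*)^O$, take the flat line bundle on $\wX$ with transition constants
$x_e$, and twist it by the divisor $\sum_v(d_v-1)(\{o_v\}\times\De)$. Call the
result $\xi_x$. Then $F=\nu_*\xi_x$ has rank $k$, and
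\[
R\Ga(X_0,E_a\otimes F)=R\Ga(\wX_0,\nu^*E_a\otimes\xi_x).
\]

On the sphere $P_v$ the bundle $\nu^*E_a\otimes\xi_x$ is
$\Oh(d_v-1)^{\oplus2}$. It has no $H^1$, and its sections are the
$\C^2$-valued polynomials $f_v(y)$ of degree less than $d_v$. By the
normalization sequence, its cohomology on $\wX_0$ is represented by the map
\begin{equation}\label{complex}
(f_v)_v\longmapsto
\bigl(f_{e_-}(p_e)-x_ea_ef_{e_+}(p_{\bar e})\bigr)_{e\in O}.
\end{equation}
By Lagrange interpolation, the values $u_e=f_{e_-}(p_e)$ for $e\in O$ are
coordinates on the source, and
\[
f_{e_+}(p_{\bar e})=\sum_{e'\in O}c_{ee'}u_{e'} .
\]
The scalar $c_{ee'}$ is nonzero exactly when $e'$ leaves $e_+$, because
$p_{\bar e}$ is not one of the interpolation points. Thus (\ref{complex}) is a
square matrix, and by Proposition~\ref{det} its determinant
\[
\Theta(x,a)=\det\bigl(1-(x_ec_{ee'}a_e)_{e,e'\in O}\bigr)
\]
is a limit for every $x\in(\C^*)^O$. As $\Theta$ is a polynomial in $x$, its
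coefficients are linear combinations of these values. So $\Theta(x,\cdot)$ is
a limit for every $x\in\C^O$.

Now put $x_e=0$ on all edges outside $Z$. Their rows become rows of the
identity matrix, and only the principal minor on the edges of $Z$ remains.
The cycles are disjoint, so within $Z$ we have $c_{ee'}\ne0$ only when $e'$ is
the successor of $e$. The minor therefore consists of one cyclic block for
each $\gamma$. Writing $t_\gamma=\prod_{e\in\gamma}x_ec_{ee'}$, we get
\[
\Theta(x,a)=\prod_{\gamma\in Z}\det(1-t_\gamma a_\gamma)
=\prod_{\gamma\in Z}\bigl(1-t_\gamma\tr a_\gamma+t_\gamma^2\bigr).
\]
Choose the remaining $x_e$ so that every $t_\gamma=\sqrt{-1}$. Then
$\Theta(x,a)$ is a nonzero multiple of $\prod_\gamma\tr a_\gamma$.
\end{proof}

\begin{rmk}
The idea that spin networks, viewed as functions on the fibre of weight $0$,
should be the characteristics of non-Abelian theta functions is due to Tyurin
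\cite{T2}. The $E_a$ are the Schottky bundles studied by Florentino
\cite{Fl}. The closest result to this section is that of Manon \cite{M}, who
uses \cite{TUY} to identify the conformal blocks of $X_0$ with the span of
trace functions passing at most $k$ times through each vertex. That
determinants span the space of theta functions is part of strange duality
\cite{Ab,Be,MO}. We use none of these results. We do borrow two devices:
completing partial bijections to a cover is M.~Hall's trick (see \cite{St}),
and describing multidegrees on a nodal curve by orientations goes back to
Beauville \cite{B1}.
\end{rmk}

\section{The identification}

We need one numerical fact:
\begin{equation}\label{bound}
N\le|W| .
\end{equation}
It is half of the Verlinde formula (see \cite{Th,B2} and \cite{JW}), according
to which both sides equal
\[
\Bigl(\frac{k+2}2\Bigr)^{g-1}\sum_{j=1}^{k+1}
\Bigl(\sin\frac{j\pi}{k+2}\Bigr)^{2-2g}.
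\]
That formula is taken as known in \cite{T1}, and a reader who grants it can
omit Section~5, where we prove (\ref{bound}) directly.

\begin{prop}\label{extend}
We have $N=|W|$. The bundle $\sV$ extends to a holomorphic vector bundle on
$\De$ whose sections near $0$ are exactly the regular sections. Taking limits
identifies its fibre at $0$ with $\bigoplus_{n\in W}\C\fie_n$.
\end{prop}

\begin{proof}
By Proposition~\ref{key} there are regular sections $s_n$ with limits
$\fie_n$, for $n\in W$. Since the $\fie_n$ are independent, there are $|W|$
points $a^j\in A_u$ for which the matrix $(\fie_n(a^j))$ is invertible.
Trivialize $\la$ on each disc $\{a^j\}\times\De$. The values of a regular
section at the $a^j$ are then holomorphic functions of $q$, including at
$q=0$, by Riemann's theorem on removable singularities.

The matrix of values of the $s_n$ is invertible at $0$, and hence near $0$.
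So the $s_n(q)$ are independent for small $q\ne0$, and by (\ref{bound}) they
form a basis. Extend $\sV$ across $0$ by declaring them a frame. Cramer's rule
shows that $\sum f_ns_n$ is regular only if all the $f_n$ are holomorphic at
$0$. Conversely, in that case it is regular, with limit $\sum f_n(0)\fie_n$.
\end{proof}

We also use the Wiener--Masani factorization \cite{WM}, in the form of
\cite[Theorem~8.1.1]{PS}:
\begin{quote}
Every smooth map $S^1\to\GL_N(\C)$ is a product $u\cdot b$ of smooth maps,
where $u$ is unitary and $b$ extends to a continuous map from the closed unit
disc to $\GL_N(\C)$, holomorphic in the interior.
\end{quote}

\subsection*{The main result}

\begin{thm}\label{main}
Let $k\ge1$, and let $\Si$ be any compact Riemann surface of genus $g\ge2$
with any trinion decomposition. There is a unique collection
$(\vartheta_n)_{n\in W}$ of sections of $\sV$, continuous for $0<|q|\le1$ and
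holomorphic for $0<|q|<1$, such that
\begin{enumerate}
\item the $\vartheta_n(q)$ form a basis of $H^0(M_{X_q},L^k)$ whenever
$0<|q|\le1$;
\item $\vartheta_n$ is regular, with limit $\fie_n$;
\item the products $\langle\vartheta_m(q),\vartheta_n(q)\rangle$ are constant
on the circle $|q|=1$.
\end{enumerate}
Consequently
\begin{equation}\label{ident}
\Phi\colon\sH^k_\Ga\longrightarrow H^0(M_\Si,L^k)=\sH_I^{k+2},
\qquad w\longmapsto\vartheta_{2kw}(1),
\end{equation}
is an isomorphism. Up to the sign of each basis vector, it depends only on
$\Si$ and the isotopy class of the decomposition.
\end{thm}

\begin{proof}
A holomorphic vector bundle on a disc is trivial, so the extended bundle
$\sV$ has a holomorphic frame $f$ on $\De$. Let $H$ be its Gram matrix on
$|q|=1$, which is smooth by Section~1. Factor $H^{1/2}=ub$. Then $H=b^*b$, so
$fb^{-1}$ is a frame over the closed unit disc that is orthonormal on the
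circle. Multiply it by the constant matrix that makes its value at $0$ equal
to $(\fie_n)_{n\in W}$. This gives a collection satisfying 1--3.

By Proposition~\ref{extend}, any collection satisfying 1--3 is a frame over
the whole closed disc. After a constant change of basis it is orthonormal on
the circle. Two such orthonormal frames differ by an invertible holomorphic
matrix $G(q)$ that is unitary on the circle. The maximum principle gives
$\|G\|\le1$ and $\|G^{-1}\|\le1$, so $G$ is unitary throughout the disc. Then
$G^*=G^{-1}$ is both antiholomorphic and holomorphic, and $G$ is constant.
Hence any two collections satisfying 1--3 differ by a constant matrix, and
by~2 this matrix is the identity.

Finally, conditions 1--3 refer only to the family $X_q$, the product
(\ref{product}), the canonical trivialization at $q=0$ and the functions
$\fie_n$. The only choices in these are the signs of the $\fie_n$. By
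uniqueness, changing the sign of $\fie_n$ changes the sign of $\vartheta_n$
and nothing else.
\end{proof}

The case $\Ga=\Ga_0$, $k\gg0$ gives Theorem~4.1 of \cite{T1}.

\begin{rmk}
Give $\sH^k_\Ga$ the product in which the weights are orthonormal. Then
$\Phi(\Phi^*\Phi)^{-1/2}$ is an identification with the same sign ambiguity,
and it is exactly unitary at every level.
\end{rmk}

\begin{rmk}
We do not claim that the vectors $\vartheta_n(1)$ equal the
Borthwick--Paul--Uribe states used in the argument of \cite{T1}, or that they
are parallel for the Hitchin connection. The statement of the theorem there
requires neither. We also avoid the step of that argument which matches the
Abelian weights with the theta functions of the Kummer variety. As written,
that step fails on dimensions: for $g=2$ the Abelian weights vanish on the
separating edge of $\Ga_0$, so there are at most $(k+1)^2$ of them, whereas
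the even theta functions of order $2k$ form a space of dimension $2k^2+2$.
\end{rmk}

\section{The dimension bound}

We now prove (\ref{bound}), so that Theorem~\ref{main} does not depend on the
Verlinde formula. The first step is a semicontinuity argument of the kind
used by Faltings \cite{Fa}. The second is a geometric form of the usual level
condition on three-point conformal blocks (compare \cite{TUY,M,BG}).

\paragraph{Specialization}
Take a flat projective curve over $\C[[q]]$ with special fibre $X_0$ and
smooth generic fibre, for example the completion of $X$. Put $K=\C((q))$. The
stack $\sB$ of $\SL_2$-bundles on this curve is smooth over $\C[[q]]$, since
curves have no $H^2$. Its generic fibre $\sB_K$ is irreducible, and the
non-semistable bundles have codimension at least $2$ in it. Thus
$V=H^0(\sB_K,\la^k)$ is the space of theta functions of the generic curve
(see \cite[\S8]{BL}). Extending scalars to $\overline K\cong\C$ and using (B),
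we get $\dim_KV=N$.

The $E_a$ are exactly the $\SL_2$-bundles on $X_0$ that are trivial on every
$P_v$. They form an irreducible open substack of the smooth special fibre of
$\sB$, and are therefore dense in one of its connected components, $\sB_0$.
This component is a divisor in $\sB$ with local equation $q$, and the order of
vanishing along it defines a norm on $V$. Since $K$ is complete, the sections
of order $\ge0$ form a free $\C[[q]]$-module $\Lambda$ of rank $N$.
Restriction embeds $\Lambda/q\Lambda$ in $H^0(\sB_0,\la^k)$. So it is enough to
show that this last space has dimension at most $|W|$.

A section of $\la^k$ over $\sB_0$ is determined by its pullback to $A$, which
is a polynomial $f(a)$. The group $\SL_2(\C)^{2g-2}$ of changes of frame on
the spheres preserves our trivialization of $\la$, by (\ref{units}). Hence $f$
is invariant under this group. By the Peter--Weyl theorem and the
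Clebsch--Gordan rule, $f$ is a finite sum $\sum c_n\fie_n$ over colourings
$n$. It remains to prove the following.

\begin{prop}
If $c_n\ne0$, then $|n|_v\le k$ for every vertex $v$.
\end{prop}

\begin{proof}
Fix $v$ and $a$. Let $E'\supset E_a$ be the bundle on $X_0$ whose sections may
have a simple pole at $o_v$ in the first coordinate. The kernels of the
surjections $E'\to\C_{o_v}$ form a family $\sE$ of $\SL_2$-bundles over
$\PP^1$, a Hecke line:
\[
0\to\sE\to E'\boxtimes\Oh_{\PP^1}\to\Oh_{\{o_v\}\times\PP^1}(1)\to0 .
\]
This sequence gives $\la(\sE)\cong\Oh(1)$. Over an affine line
$\{t\in\C\}\subset\PP^1$, the columns of
\[
h_t(y)=\begin{pmatrix}1&ty\\0&1\end{pmatrix}
\]
form a frame of $\sE_t$ on $P_v$. Put $h_t=1$ on the other spheres. Then
$\sE_t\cong E_{a(t)}$, where $a(t)_e=h_t(p_e)^{-1}a_eh_t(p_{\bar e})$. In
particular the Hecke line lies in $\sB_0$. So $f(a(t))$ extends to a section
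of $\Oh(k)$, and has degree at most $k$ in $t$, for every $a$.

Let $y_1,y_2,y_3$ be the coordinates of the three marked points of $P_v$. By
(\ref{pair}), replacing $a$ by $a(t)$ in $\fie_n$ amounts to substituting
$\beta_i+ty_i\alpha_i$ for $\beta_i$ in $\tau_v$. Each of the $|n|_v$ factors of
(\ref{tau}) becomes
\[
\alpha_i\beta_j-\beta_i\alpha_j+t(y_j-y_i)\alpha_i\alpha_j ,
\]
which has degree exactly $1$ in $t$. Thus the coefficient of $t^{|n|_v}$ in
$\fie_n(a(t))$ is a nonzero function of $a$. All the coefficients of
$\fie_n(a(t))$ are matrix coefficients of $\bigotimes_eS^{n_e}\C^2$, so
different colourings cannot cancel. Therefore $c_n\ne0$ forces $|n|_v\le k$.
\end{proof}

This proves (\ref{bound}).

\end{document}
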